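\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\dec}{\mathrm{dec}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Amalgamated products and finite dimensional extensions of inclusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

The amalgamated product of a finite or countable family of Arveson systems is shown to be an Arveson system exactly when none of the amalgamating morphisms is zero. We determine its type I part and its index. We also determine the effect of adding finitely many dimensions to the fibres of an inclusion system. If the larger system generates an Arveson system, then $N$ extra dimensions can only tensor the original product system with a Fock system of index at most $N$. An Arveson system generated by an inclusion system of dimension at most $N$ is of type I and has index at most $N-1$. Both bounds are sharp. The last result answers a question of Bhat and Mukherjee, which Tsirelson had settled for $N=2$.

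\section{Introduction}

A quantum dynamical semigroup on $\cB(H)$ gives rise, through its Stinespring dilations, to Hilbert spaces $G_t$ with coassociative isometries $G_{s+t}\to G_s\otimes G_t$. Bhat and Mukherjee \cite{BM} called such a family an inclusion system. (The name used in \cite{SS} is subproduct system.) An inductive limit turns it into the product system of the minimal dilation, and one would like to read the type and the index of this limit from the spaces $G_t$.

The main theorem of \cite{BM}, Theorem 24 there, does so for the semigroups that occur in a problem of Powers. In that problem $G_t$ is the sum of the fibres of two Arveson systems $\cE$ and $\cF$, whose relative position is given by a rank one morphism $D_t=|u_t\rangle\langle v_t|$ made from contractive units. The generated system is the amalgamated product $\cE\otimes_D\cF$. Its type I part is generated by those of $\cE$ and $\cF$. Its index is $\ind\cE+\ind\cF$ if both units are normalized, and is larger by one otherwise.

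Mukherjee then computed the index for two spatial systems and a general contractive morphism \cite{Mu1}. In the rank one case the isomorphism class was found in \cite{BLMS} and \cite{Mu2}. For general $D$ the construction gives only an algebraic product system, possibly non-separable, and the property of being an Arveson system has been carried as a hypothesis. See, for instance, the treatment of partial isometries in \cite{BLM}.

All these results rely on the fact that $G_t$ is spanned by product subsystems. Without this, even the finite dimensional case has been unclear. It is asked in \cite{BM}, after Theorem 13, whether an inclusion system with $\dim G_t\le N$ can generate only type I systems. Tsirelson \cite{Ts} proved this for $N=2$ by classifying the two dimensional systems. To our knowledge the question has remained open for every $N\ge3$.

Here we treat inclusion systems spanned by countably many product subsystems, in arbitrary relative position, together with finitely many further vectors. The main tool is proved in Section 2: in an Arveson system, a vector that has finite Schmidt rank at every intermediate time lies in the type I part (Theorem \ref{schmidt}). The existence of a unit is part of the conclusion.

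In Section 3 we take inclusion systems $E\subset G$ generating $\cE\subset\cG$, where $\cG$ is an Arveson system. We assume only that $E_t$ has finite codimension in $G_t$ along some sequence of times tending to zero, and we write $N$ for the lower limit of the codimension. If $\cE$ is spatial, then $\cG$ is the tensor product of $\cE$ and a Fock system of index at most $N$. If $\cE$ is of type III, then $\cG=\cE$. If $\cE=0$, then $\cG$ is of type I with index at most $N-1$ (Theorem \ref{codim}). The last case answers the question above, and shows that the dimensions need not even be bounded. Examples show that the bounds are attained and that separability cannot be dropped.

Section 4 contains the extension of the theorem of Bhat and Mukherjee (Theorem \ref{main}). A countable amalgamated product is an Arveson system if and only if all the morphisms are non-zero. Its type I part is the amalgamated product of the type I parts, and its index is the rank of an explicit form. Its finite dimensional extensions are described by the results of Section 3. For two spatial systems, once the product is known to be an Arveson system, our index formula is another form of the one in \cite{Mu1}.

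Several ideas are borrowed. The transfer maps of Section 2 are those used for finitely correlated states \cite{FNW}. The use of a determinant as a clock goes back to Goodman's work on Markov chains \cite{Go}, and the inequality between determinant and purity is due to Wolf and Cirac \cite{WC}. Counting occupied intervals is the random set method of Tsirelson and Liebscher, in which finite sets are known to correspond to the type I part (\cite{Li}, \cite{BLM}). Lemma \ref{ranks} is due to Cadney, Huber, Linden and Winter \cite{CHLW}. We prove these ingredients in the forms that we need.

\section{Decomposable vectors}

A product system $\cG$ carries no measurable structure unless we say so, and we identify $\cG_{s+t}$ with $\cG_s\otimes\cG_t$. Either all its fibres are zero or none is. We call $\cG$ separable if its fibres are separable. An Arveson system is a non-zero separable product system which is a measurable field of Hilbert spaces with Borel multiplication. Units and morphisms of Arveson systems are understood to be Borel. The type I part $\cG^I$ is the subsystem generated by the units, and is $0$ if there are none. The symbol $\vee$ stands for the generated product subsystem. Inner products are linear in the second variable.

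We write $\Gamma(K)$ for the system of symmetric Fock spaces over $L^2([0,t],K)$, allowing $K=0$. Its index is $\dim K$. The exponential vector of $\xi\chi_{[0,t]}$ is denoted by $\varepsilon_t(\xi)$.

\begin{defn}
A non-zero vector of $\cG_T$ is \emph{decomposable} if it is a simple tensor in $\cG_t\otimes\cG_{T-t}$ for every $t\in(0,T)$. The closed span of the decomposable vectors is denoted by $\cG_T^\dec$.
\end{defn}

Products and factors of decomposable vectors are decomposable, so $\cG^\dec$ is a product subsystem. We use three known facts about an Arveson system $\cG$.

\begin{enumerate}
\item[(A)] Every non-zero product subsystem of $\cG$ is an Arveson system in the induced structure (\cite{Li}; \cite[Theorem 1.4]{BLM}). An Arveson system whose fibres are spanned by decomposable vectors is isomorphic to some $\Gamma(K)$ \cite[Chapter 6]{Ar}. Consequently $\cG^\dec=\cG^I$.
\item[(B)] Given a normalized unit $u$, one can identify $\cG^I$ with $\Gamma(K)$ so that $u=\varepsilon(0)$. The units are then the sections $e^{ct}\varepsilon_t(\xi)$, with $c\in\C$ and $\xi\in K$ \cite{Ar}. A set of units containing $u$ generates $\Gamma(K_0)$, where $K_0$ is the closed span of the vectors $\xi$ that occur \cite[Lemma 22]{BM}.
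\item[(C)] Suppose that $\cG=\cE\vee\cF$, that $u$ is a normalized unit of both subsystems, and that $\langle x,y\rangle=\langle x,u_t\rangle\langle u_t,y\rangle$ for $x\in\cE_t$, $y\in\cF_t$. Then $\cG$ is the Skeide (or spatial) product of $\cE$ and $\cF$, which is isomorphic to $(\cE\otimes\cF^I)\vee(\cE^I\otimes\cF)$ (\cite{BLMS}; see also \cite{Mu2}). In particular $\cG\cong\cE\otimes\cF$ if $\cF$ is of type I.
\end{enumerate}

For $J=[s,t]\subset[0,T]$, let $\cG_J$ be the middle factor of $\cG_T=\cG_s\otimes\cG_{t-s}\otimes\cG_{T-t}$, and put $\cA_J=1\otimes\cB(\cG_J)\otimes1$. We identify $\cA_J$ with $\cB(\cG_J)$. The next lemma is standard for Arveson systems. Its proof needs only separability.

\begin{lem}\label{cont}
Let $\cG$ be separable. Then $\bigcup_{s<r<t}\cA_{[s,r]}$ and $\bigcup_{s<r<t}\cA_{[r,t]}$ are $\sigma$-weakly dense in $\cA_{[s,t]}$. If intervals $J_n$ decrease to a point, then $\bigcap_n\cA_{J_n}=\C1$.
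\end{lem}

Proof: The first assertion depends only on the length $h=t-s$. Work in $\cB(\cG_{2h})$, and let $X_b$ be the annihilator of $\cA_{[0,b]}$ in the predual. Whenever $\bigcap_{r<b}X_r\ne X_b$, choose a norm one element of the intersection at distance at least $1/2$ from $X_b$. The elements chosen for different $b$ are at least $1/2$ apart. As the predual is separable, there are only countably many such $b$.

Hence for some $b\in(h,2h)$ the algebras $\cA_{[0,r]}$, $r<b$, generate $\cA_{[0,b]}$. An element of $\cA_{[b-h,b]}$ which commutes with all $\cA_{[b-h,r]}$, $r<b$, commutes with all $\cA_{[0,r]}$, $r<b$, and so is a scalar. The bicommutant theorem gives the density of the first union. The second is symmetric.

If $J_n$ decreases to $\{t\}$, an element of $\bigcap_n\cA_{J_n}$ commutes with $\cA_{[0,r]}$ for $r<t$ and with $\cA_{[r,T]}$ for $r>t$. By the first part it is a scalar. \qed

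\begin{lem}\label{morph}
Let $C$ be a non-zero morphism of a separable product system $\cG$ into itself, with $0\le C_t\le1$. Then $C_h\otimes1$ and $1\otimes C_h$ tend strongly to $1$ on $\cG_T$ as $h\downarrow0$.
\end{lem}

Proof: The operators $C_h\otimes1$ increase as $h$ decreases. By Lemma \ref{cont} their limit is a scalar $c\le1$. The function $t\mapsto\|C_t\|$ is multiplicative and not identically zero, so it never vanishes. Thus $0<\|C_T\|=\|C_{T/n}\|^n\le c^n$ for all $n$, and $c=1$. The other side is the same. \qed

\begin{lem}\label{sub}
Let $\cE$ be a non-zero product subsystem of an Arveson system $\cG$. The projections onto $\cE_t$ and $\cG^I_t$ commute, and their product is the projection onto $\cE^I_t$. Moreover $\cE$ is spatial if and only if $\cG$ is.
\end{lem}

Proof: The projections $P_t$ onto $\cE_t$ form a morphism. So $P_t$ sends a decomposable vector to a decomposable vector of $\cE_t$ or to zero. By (A),
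$$P_t\cG^I_t\subset\cE^I_t\subset\cG^I_t\cap\cE_t,$$
which proves the first statement. If $w$ is a unit of $\cG$, then $P_hw_h\ne0$ for small $h$ by Lemma \ref{morph}, and so $\cE^I\neq0$. The converse is clear. \qed

\medskip
The \emph{support} in $H$ of a vector $x\in H\otimes H'$ is the smallest closed subspace $R$ with $x\in R\otimes H'$. It is the closed span of the slices $(1\otimes\langle h'|)x$, $h'\in H'$. The supports in $H$ and in $H'$ have the same dimension, called the Schmidt rank. The vectors of Schmidt rank at most $d$ form a weakly closed set, since they are defined by the vanishing of all determinants $\det[\langle h_i\otimes h'_j,x\rangle]$ of order $d+1$.

For the rest of this section let $\cG$ be separable, and fix $x\in\cG_T$ of norm one. For $0<t<T$ let $R_t$ be the support of $x$ in $\cG_{[t,T]}$, and put $\rho(t)=\dim R_t$. If $s<t$ then $R_s\subset\cG_{[s,t]}\otimes R_t$. Call this inclusion map $V_{s,t}$, and define
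$$\Phi_{s,t}:\cB(R_t)\to\cB(R_s),\qquad \Phi_{s,t}(X)=V_{s,t}^*(1\otimes X)V_{s,t}.$$
For $r<s<t$ we have $V_{r,t}=(1\otimes V_{s,t})V_{r,s}$ and $\Phi_{r,t}=\Phi_{r,s}\Phi_{s,t}$.

For a linear map $A$ between Hilbert spaces of the same finite dimension, $|\det A|$ denotes the product of its singular values. It is multiplicative under composition. Spaces of matrices carry the Hilbert--Schmidt norm $\|\cdot\|_2$.

\begin{lem}\label{lsc}
The function $\rho$ is lower semicontinuous. If $\rho(s)<\infty$, then $\Phi_{s,t}$ is onto for all $t>s$ close enough to $s$.
\end{lem}

Proof: Let $W\subset R_s$ be finite dimensional. The compressions to $W$ of the operators $1\otimes X$, $X\in\cB(\cG_{[t,T]})$, form a subspace of $\cB(W)$ which increases as $t\downarrow s$. By Lemma \ref{cont} it equals $\cB(W)$ for $t$ close to $s$. Each such compression depends only on the compression of $X$ to $R_t$. So $\rho(t)\ge\dim W$ for these $t$, and the choice $W=R_s$ gives the second assertion. Times to the left of $s$ are handled in the same way, using the supports in $\cG_{[0,t]}$. \qed

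\begin{lem}\label{exist}
If $\rho(t)<\infty$ for all $t\in(0,T)$, then $\cG^\dec\ne0$.
\end{lem}

Proof: By Lemma \ref{lsc} and Baire's theorem, $\rho$ is bounded on some open interval. It takes its largest value $d$ there on an open set. Using Lemma \ref{lsc} again, choose $a<b$ such that $\rho=d$ on $[a,b]$ and $\Phi_{a,b}$ is invertible. Then $\Phi_{s,t}$ is invertible for $a\le s<t\le b$. Hence
$$\ell(s,t)=-\frac{2}{d^2}\log|\det\Phi_{s,t}|$$
is finite, and $\ell(r,t)=\ell(r,s)+\ell(s,t)$.

Fix $J=[s,t]\subset[a,b]$. Regard $V_{s,t}$ as a vector of $\cG_J\otimes\cB(R_s,R_t)$ and take its Schmidt decomposition $V_{s,t}=\sum_jf_j\otimes L_j$. Here the $f_j$ are orthonormal and $\Tr L_i^*L_j=d\lambda_j\delta_{ij}$, with $\lambda_1\ge\lambda_2\ge\cdots$ and $\sum_j\lambda_j=1$. As $\Phi_{s,t}(X)=\sum_jL_j^*XL_j$, we have
$$\|\Phi_{s,t}\|_2^2=\sum_{i,j}|\Tr L_i^*L_j|^2=d^2\sum_j\lambda_j^2\le d^2\lambda_1.$$
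Apply the inequality of arithmetic and geometric means to the squares of the $d^2$ singular values of $\Phi_{s,t}$. It gives $e^{-\ell(s,t)}\le\lambda_1$, and hence $0\le1-\lambda_1\le\ell(s,t)$. Write $f_J$ for $f_1$, and let $p_J\in\cA_J$ be the projection $|f_J\rangle\langle f_J|$. Since $x\in\cG_{[0,s]}\otimes R_s$,
\begin{equation}\label{pure}
\|(1-p_J)x\|^2\le\Big\|\sum_{j\ge2}L_j^*L_j\Big\|\le d(1-\lambda_1)\le d\,\ell(s,t).
\end{equation}

As $\ell$ is additive, we may pass to a subinterval and assume that $d\,\ell(a,b)\le1/2$. For a partition $\pi$ of $[a,b]$ put $f_\pi=\bigotimes_{J\in\pi}f_J$. Let $\sigma$ be the reduced density operator of $x$ on $\cG_{[a,b]}$. The projections $p_J$, $J\in\pi$, commute, so by \eqref{pure}
$$\langle f_\pi,\sigma f_\pi\rangle=\Big\|\prod_{J\in\pi}p_J\,x\Big\|^2\ge1-\sum_{J\in\pi}\|(1-p_J)x\|^2\ge\frac12.$$
Order the partitions by refinement, and let $f$ be a weak cluster point of the bounded net $(f_\pi)$. Since $\sigma$ is compact, $\langle f,\sigma f\rangle\ge1/2$, so $f\ne0$. At any given time in $(a,b)$ the vectors $f_\pi$ are eventually simple tensors, and simple tensors form a weakly closed set. Thus $f$ is decomposable. \qed

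\begin{thm}\label{schmidt}
Let $\cG$ be a separable product system. Suppose that $x\in\cG_T$ has finite Schmidt rank in $\cG_t\otimes\cG_{T-t}$ for every $t\in(0,T)$. Then $x\in\cG^\dec_T$. In particular, if $\cG$ is an Arveson system then $x\in\cG^I_T$.
\end{thm}

Proof: Assume $\|x\|=1$. By Lemma \ref{exist} the product system $\cG^\dec$ is non-zero, so there is a decomposable vector $e\in\cG_T$ of norm one. Let $e_J$ be its normalized factor in $\cG_J$, defined up to a phase, and now let $p_J=|e_J\rangle\langle e_J|\in\cA_J$. These projections commute and satisfy $p_{[r,t]}=p_{[r,s]}p_{[s,t]}$. If $J_n$ decreases to a point, then $p_{J_n}$ increases to a projection which fixes $e$ and is scalar by Lemma \ref{cont}. Thus
\begin{equation}\label{point}
p_{J_n}\to1\quad\text{strongly}.
\end{equation}

\emph{Step 1: a determinant bound.} Define contractions
$$A_{s,t}=(\langle e_{[s,t]}|\otimes1)V_{s,t}:R_s\to R_t.$$
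Up to a phase, $A_{r,t}=A_{s,t}A_{r,s}$. Put $C_d=\{t\in(0,T):\rho(t)=d\}$. Call a pair $a<b$ in $C_d$ \emph{regular} if $A_{a,b}$ is invertible.

If $t\in C_d$, then every pair $a,b\in C_d$ with $a<t<b$ that is close enough to $t$ is regular. Indeed, $A_{t,b}^*A_{t,b}\to1$ on the finite dimensional space $R_t$ as $b\downarrow t$, by \eqref{point}. So $A_{t,b}$ is injective for $b$ near $t$. Also, the support of $p_{[a,t]}x$ in $\cG_{[t,T]}$ lies in the range of $A_{a,t}$, and $p_{[a,t]}x\to x$ as $a\uparrow t$. So $A_{a,t}$ has rank $d$ for $a$ near $t$.

Let $a<b$ be a regular pair in $C_d$, and let $a=t_0<\dots<t_m=b$ be points of $C_d$. Write $A_j=A_{t_{j-1},t_j}$. Then
\begin{equation}\label{count}
\sum_j\|(1-p_{[t_{j-1},t_j]})x\|^2\le\sum_j\|1-A_j^*A_j\|
\le-\sum_j\log|\det A_j|^2=-\log|\det A_{a,b}|^2.
\end{equation}

\emph{Step 2: counting occupied intervals.} A set of real numbers has only countably many points that are isolated from at least one side. Choose a countable set $Z\subset[0,T]$ containing $0$, $T$, a dense subset of each $C_d$, and all such points of each $C_d$. Then $Z$ is dense in $[0,T]$, and every $t\in C_d\setminus Z$ is a limit of points of $C_d\cap Z$ from both sides. From now on all intervals and partitions have their end points in $Z$.

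By the spectral theorem we may identify $\cG_T$ with a space $L^2(\Omega,\nu)$ in such a way that each $p_J$ is multiplication by an indicator function. Say that $J$ is \emph{vacant} at $\omega\in\Omega$ if this function is $1$ at $\omega$, and \emph{occupied} otherwise. After discarding a null set, two properties hold at every $\omega$. First, $[r,t]$ is vacant if and only if $[r,s]$ and $[s,t]$ are. Second, by \eqref{point}, every point of $Z$ has a vacant interval as a neighbourhood in $[0,T]$.

Let $n_\pi$ be the number of occupied cells of a partition $\pi$. It increases under refinement. Let $n(J)$ be its supremum over the partitions of $J$, so that $n([r,t])=n([r,s])+n([s,t])$. We claim that
\begin{equation}\label{finite}
n([0,T])<\infty\quad\text{almost surely for the probability measure }|x|^2d\nu.
\end{equation}

For a regular pair $a<b$ in $C_d\cap Z$, consider the supremum of $n_\pi$ over those partitions of $[a,b]$ whose points lie in $C_d\cap Z$. It has finite expectation, by \eqref{count} and monotone convergence. So almost surely all of these countably many suprema are finite. Fix such an $\omega$. By compactness, it is enough to find for each $t\in[0,T]$ a neighbourhood $J$ with $n(J)\le1$.

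For $t\in Z$ there is a vacant neighbourhood. Otherwise $t\in C_d\setminus Z$ for some $d$. Choose strictly monotone sequences $a_k\uparrow t$ and $b_k\downarrow t$ in $C_d\cap Z$ such that the pair $a_1,b_1$ is regular. Only finitely many of the intervals $[a_k,a_{k+1}]$ and $[b_{k+1},b_k]$ are occupied. Hence, for large $k$, every subinterval of $[a_k,b_k]$ that misses $t$ is vacant. Since $t\notin Z$, only one cell of any partition contains $t$. So $n([a_k,b_k])\le1$, and \eqref{finite} is proved.

\emph{Step 3: vectors with a finite count.} If $n([0,T])$ is finite at $\omega$, then it equals some $n_\pi$, and $n(J)\le1$ for all $J\in\pi$. Let $q_J\in\cA_J$ be the projection of the event $\{n(J)\le1\}$. By \eqref{finite}, $x$ lies in the closed span of the ranges of the projections $\prod_{J\in\pi}q_J$, where $\pi$ runs over the partitions of $[0,T]$. So it remains to show that $q_J\cG_J\subset\cG^\dec_J$.

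The event $\{n(J)=0\}$ gives the line $\C e_J$. Let $y\in\cG_J$ be a norm one vector in the range of the projection of $\{n(J)=1\}$. For a partition $\pi$ of $J$, write $e_J=e_1\otimes\dots\otimes e_m$ accordingly. Exactly one cell is occupied on this event, so
$$y=\sum_je_1\otimes\dots\otimes y_j\otimes\dots\otimes e_m,\qquad y_j\perp e_j,\qquad\sum_j\|y_j\|^2=1.$$
For $0<z<1$ put $g_\pi=\bigotimes_j(e_j+zy_j)$. The terms in the expansion of this product are orthogonal, and therefore
$$\|g_\pi-e_J-zy\|^2=\prod_j(1+z^2\|y_j\|^2)-1-z^2\le\exp(z^2)-1-z^2\le z^4.$$
A weak cluster point $g$ of $(g_\pi)$ satisfies $\|g-e_J-zy\|\le z^2$ and $\langle e_J,g\rangle=1$. It has Schmidt rank one at every time of $Z$ inside $J$, and hence at every time inside $J$ by Lemma \ref{lsc}. So $g$ is decomposable, and $\dist(y,\cG^\dec_J)\le z$. Now let $z\to0$. \qed

\section{Inclusion systems}

We regard an inclusion system $G$ as sitting inside the product system $\cG$ that it generates \cite[Theorems 5 and 10]{BM}. Thus the $G_t\subset\cG_t$ are closed subspaces with $G_{s+t}\subset G_s\otimes G_t$. The spaces $G_{t_1}\otimes\dots\otimes G_{t_n}$, with $\sum t_j=T$, increase under refinement and have dense union in $\cG_T$. An inclusion subsystem $E\subset G$ generates a product subsystem $\cE\subset\cG$.

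If every $G_t$ is finite dimensional, Theorem \ref{schmidt} applies directly to the vectors of $G_T$. To deal with finite codimension, assumed only at some times, we need the following inequality \cite[Theorem 1]{CHLW}. For a vector $y$ in a finite tensor product and a set $W$ of tensor factors, let $\rk_Wy$ be the dimension of the support of $y$ in the product of those factors.

\begin{lem}\label{ranks}
If $\rk_Wy$ and $\rk_{W'}y$ are finite, then $\rk_{W\cap W'}y$ and $\rk_{W\setminus W'}y$ are at most $(\rk_Wy)(\rk_{W'}y)$.
\end{lem}

Proof: Group the factors as $H_1\otimes H_2\otimes H_3\otimes H_4$, with $W=\{1,2\}$ and $W'=\{1,3\}$. Let $y(b,c,d)\in H_1$ be the slice of $y$ by $b\otimes c\otimes d$, and use a dot for a factor that is not sliced. The support on $W$ is spanned by $\rk_Wy$ slices $y(\cdot,c_j,d_j)$. Hence the support in $H_1$ is spanned by the vectors $y(b,c_j,d_j)$, $b\in H_2$. For fixed $j$ these lie in the image under $1\otimes\langle c_j|$ of the support on $W'$. This gives the first bound. For the second, replace $W'$ by its complement, which has the same rank. \qed

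\begin{prop}\label{gen}
Let $E\subset G$ be inclusion systems generating $\cE\subset\cG$, with $\cG$ separable. If $\dim(G_h\ominus E_h)<\infty$ for arbitrarily small $h>0$, then $\cG=\cE\vee\cG^\dec$.
\end{prop}

Proof: Let $x\in G_T$. For an interval $J$, let $P_J$ and $P'_J$ be the projections in $\cA_J$ onto $\cE_J$ and $(\cE\vee\cG^\dec)_J$. We have to show that $P'_{[0,T]}x=x$. Fix $h<T/2$ with $\dim(G_h\ominus E_h)<\infty$, and call a subinterval of $[0,T]$ of length $h$ a window.

The support of $x$ on a window $W$ lies in the copy of $G_h$, and $1-P_W$ annihilates the copy of $E_h$. So $(1-P_W)x$ has finite rank on $W$. If $J\subset W$, then $1-P_J=(1-P_J)(1-P_W)$ and $1-P_J\in\cA_W$. Therefore
\begin{equation}\label{window}
\rk_W\,(1-P_J)x<\infty\quad\text{for every window }W\supset J.
\end{equation}

Let $J=[a,b]\subset[h,T-h]$ with $b-a<h$, and put $y=(1-P_J)x$. For $a<c<b$ write
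$$y=y'+P_{[a,c]}y'',\qquad y'=(1-P_{[a,c]})x,\qquad y''=(1-P_{[c,b]})x.$$
The windows $[c-h,c]$ and $[a,a+h]$ have intersection $[a,c]$. The windows $[a,a+h]$ and $[c,c+h]$ both contain $[c,b]$, and their difference is $[a,c]$ up to an end point. By \eqref{window} and Lemma \ref{ranks}, both $y'$ and $y''$ have finite rank on $[a,c]$. Hence so has $y$.

It follows that every vector in the support of $y$ on $J$ has finite Schmidt rank at every $c\in(a,b)$. By Theorem \ref{schmidt} this support lies in $\cG^\dec_J$. Since $x=P_Jx+y$, we obtain $P'_Jx=x$.

Dividing $[h,T-h]$ into such intervals $J$, we get $P'_{[h,T-h]}x=x$. If $x\ne0$, this shows that $\cE\vee\cG^\dec\ne0$. Now let $h\to0$ through the admissible values. By Lemma \ref{morph},
$$P'_{[0,T]}x=P'_{[0,h]}P'_{[T-h,T]}x\to x.$$
So $G_T\subset(\cE\vee\cG^\dec)_T$ for every $T$, as required. \qed

\begin{lem}\label{approx}
If $G$ generates an Arveson system $\cG$ and $w$ is a unit of $\cG$, then $\dist(w_t,G_t)^2=o(t)$ as $t\to0$.
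\end{lem}

Proof: We may take $w$ normalized. Let $g(t)=1-\dist(w_t,G_t)^2$ be the squared norm of the projection of $w_t$ onto $G_t$. Given $\delta>0$, there are $s_1,\dots,s_m$ with sum $1$ and $\prod_jg(s_j)\ge e^{-\delta}$, because $G$ generates $\cG$. Cutting $\lfloor s/t\rfloor$ pieces of length $t$ from $[0,s]$, we see that $g(s)\le g(t)^{\lfloor s/t\rfloor}$. So $g(t)^{1/t-m}\ge e^{-\delta}$ for small $t$, and
$$1-g(t)\le-\log g(t)\le\frac{\delta t}{1-mt}.$$
As $\delta$ was arbitrary, the lemma follows. \qed

\begin{thm}\label{codim}
Let $E\subset G$ be inclusion systems generating $\cE\subset\cG$, where $\cG$ is an Arveson system. Suppose that $\dim(G_t\ominus E_t)<\infty$ for arbitrarily small $t>0$, and put
$$N=\liminf_{t\to0}\,\dim(G_t\ominus E_t)\le\infty.$$
\begin{enumerate}
\item If $\cE$ is spatial, then $\cG\cong\cE\otimes\Gamma(K)$ with $\dim K\le N$.
\item If $\cE$ is non-zero and has no units, then $\cG=\cE$.
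\item If $\cE=0$, then $\cG\cong\Gamma(K)$ with $\dim K\le N-1$.
\end{enumerate}
\end{thm}

Proof: By Proposition \ref{gen} and (A), $\cG=\cE\vee\cG^I$. In case (2), Lemma \ref{sub} gives $\cG^I=0$, and we are done.

In case (1) fix a normalized unit $u$ of $\cE$. By (B) we may write $\cG^I=\Gamma(K_0\oplus K)$ and $\cE^I=\Gamma(K_0)$, with $u$ as the vacuum. The subsystem $\cF=\Gamma(K)$ satisfies $\cE^I\vee\cF=\cG^I$, so $\cG=\cE\vee\cF$. By Lemma \ref{sub}, the projection $P_t$ onto $\cE_t$ acts on $\cG^I_t$ as the projection onto $\Gamma(K_0)_t$. So $P_ty=\langle u_t,y\rangle u_t$ for $y\in\cF_t$. Now (C) gives $\cG\cong\cE\otimes\Gamma(K)$.

Let $\xi_1,\dots,\xi_k$ be orthonormal in $K$, and put
$$v_j(t)=t^{-1/2}(\varepsilon_t(\xi_j)-u_t).$$
These vectors are orthogonal, and $\|v_j(t)\|^2=(e^t-1)/t\to1$. Also $v_j(t)=t^{-1/2}(1-P_t)\varepsilon_t(\xi_j)$. By Lemma \ref{approx}, their distances from $(1-P_t)G_t$ tend to zero. Hence for all small $t$,
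$$k\le\dim(1-P_t)G_t\le\dim(G_t\ominus E_t).$$
So $\dim K\le N$.

In case (3) we have $\cG=\cG^I=\Gamma(K)$. Let $u$ be the vacuum and define $v_j(t)$ as before. The $k+1$ vectors $u_t,v_1(t),\dots,v_k(t)$ are orthogonal, their norms tend to $1$, and their distances from $G_t$ tend to zero. So $k+1\le N$. \qed

\begin{cor}\label{question}
An Arveson system is of type I if and only if it is generated by an inclusion system with finite dimensional fibres. If the fibres have dimension at most $N$, then the index is at most $N-1$.
\end{cor}

Proof: Theorem \ref{codim}(3) gives one implication and the bound. Conversely, choose increasing finite dimensional subspaces $K_n$ with dense union in $K$. Let $G_t\subset\Gamma(K)_t$ be spanned by the vacuum and the one-particle vectors $\xi\chi_{[0,t]}$ with $\xi\in K_{\lceil1/t\rceil}$. This is an inclusion system, and it generates $\Gamma(K)$. \qed

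\medskip
In \cite{Ts} the times are rational and the inclusion system is embedded in a given Arveson system. That version of the question has the same answer. If all dimensions are at most $N$, a vector of $G_T$ has Schmidt rank at most $N$ at rational times. By Lemma \ref{lsc} this holds at all times, so the vector lies in the type I part by Theorem \ref{schmidt}.

\begin{ex}\label{sharp}
The bounds in Theorem \ref{codim} are sharp. Let $\cE$ be an Arveson system with a normalized unit $u$, and let $1\le k\le N<\infty$. Let $F_t\subset L^2([0,t],\C^k)$ consist of the functions whose first coordinate is a polynomial of degree at most $N-k$ and whose other coordinates are constant. Then $\dim F_t=N$ and $F_{s+t}\subset F_s\oplus F_t$. Regard $F_t$ as a space of one-particle vectors, and put
$$G_t=(\cE_t\otimes\varepsilon_t(0))\oplus(u_t\otimes F_t).$$
This inclusion system contains $\cE$ with codimension $N$. By (C) it generates $\cE\otimes\Gamma(\C^k)$. Taking $\cE_t=\C$, we get inclusion systems of dimension $N+1$ with each of the indices $1,\dots,N$.
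\end{ex}

\begin{ex}
Separability cannot be dropped from Proposition \ref{gen}. Let $G_t=M_2(\C)$ with the Hilbert--Schmidt norm. The map $X\otimes Y\mapsto XY/\sqrt2$ is an associative coisometry, so its adjoint makes $G$ an inclusion system. Suppose that $e\in\cG_t$ is decomposable. Cutting $e$ into $n$ factors shows that its projection onto $G_t$ has norm at most $2^{-(n-1)/2}\|e\|$. So this projection is zero. The same holds for the factors of $e$. Hence $e$ is orthogonal to every $G_{t_1}\otimes\dots\otimes G_{t_n}$, which is impossible. Thus this four dimensional inclusion system generates a product system with no decomposable vectors, and in particular with no units.
\end{ex}

For quantum dynamical semigroups a hypothesis at a single time is enough.

\begin{cor}
Let $\tau$ be a pointwise $\sigma$-weakly continuous semigroup of unital normal completely positive maps on $\cB(H)$, with $H$ separable and $\tau_0$ the identity. Suppose that $\tau_h(X)=\sum_{j=1}^NL_j^*XL_j$ for one $h>0$ and a finite $N$. Then the minimal dilation of $\tau$ is of type I and has index at most $N^2-1$.
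\end{cor}

Proof: Write the minimal Stinespring dilations as $\tau_t(X)=V_t^*(X\otimes1)V_t$, with isometries $V_t:H\to H\otimes G_t$. The spaces $G_t$ form an inclusion system in which $V_{s+t}=(V_s\otimes1)V_t$. It generates the Arveson system $\cG$ of the minimal dilation \cite[Theorem 13]{BM}. By hypothesis $\dim G_h\le N$.

Let $0<t<h$, let $(f_n)$ be an orthonormal basis of $H$, and put
$$y=\sum_n2^{-n}V_{h+t}f_n\otimes f_n\in H\otimes\cG_{h+t}\otimes H.$$
This vector has rank at most $N$ on $[0,h]$ and on $[t,h+t]$. Its support on $[h,h+t]$ is $G_t$, since $V_h$ is isometric and $V_t$ is minimal. By Lemma \ref{ranks}, $\dim G_t\le N^2$. Now apply Theorem \ref{codim}(3). \qed

\section{Amalgamation}

Let $(\cE^i)_{i\in\Lambda}$ be a non-empty finite or countable family of Arveson systems. Let $D^{ij}:\cE^j\to\cE^i$ be morphisms such that $D^{ii}=1$ and every finite principal submatrix of $[D^{ij}_t]$ is positive. For two systems this amounts to a single contractive morphism $D=D^{12}$.

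Let $S_t$ be the Hilbert space obtained, by quotient and completion, from the algebraic direct sum of the $\cE^i_t$ with the semi-inner product $\sum_{i,j}\langle x_i,D^{ij}_ty_j\rangle$. Each $\cE^i_t$ embeds isometrically in $S_t$. Since $D^{ij}_{s+t}=D^{ij}_s\otimes D^{ij}_t$, the maps $\cE^i_{s+t}=\cE^i_s\otimes\cE^i_t\to S_s\otimes S_t$ combine to an isometry $S_{s+t}\to S_s\otimes S_t$. Coassociativity holds on each $\cE^i$, so $S$ is an inclusion system.

\begin{defn}
The product system $\cS$ generated by $S$ is the \emph{amalgamated product} of the family $(\cE^i)$ via $[D^{ij}]$.
\end{defn}

For two systems this is the product $\cE^1\otimes_D\cE^2$ of \cite{BM}. In general $\cS=\bigvee_i\cE^i$, and the projection $P^i_t$ onto $\cE^i_t$ restricts to $D^{ij}_t$ on $\cE^j_t$. The fibres of $\cS$ are spanned by \emph{words} $x_1\otimes\dots\otimes x_n$, with letters $x_k\in\cE^{i_k}_{t_k}$. We call $t_k$ the length of $x_k$.

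\begin{prop}\label{arv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $D^{ij}\ne0$ for all $i,j$.
\item[(b)] $\cS$ is separable.
\item[(c)] $\cS$ has the structure of an Arveson system for which all the inclusions $\cE^i\to\cS$ are Borel.
\end{enumerate}
The structure in {\rm(c)} is unique.
\end{prop}

Proof: Clearly (c) implies (b). If $D^{ij}=0$, the non-zero subspaces $\cE^i_s\otimes\cE^j_{1-s}$ of $\cS_1$, $0<s<1$, are mutually orthogonal. So (b) implies (a).

Assume (a). Then $C=D^{ji}D^{ij}$ is a non-zero positive contractive morphism of $\cE^j$. For $y\in\cE^j_t$, Lemma \ref{morph} gives
$$\|(P^i_h\otimes1)y\|^2=\langle y,(C_h\otimes1)y\rangle\to\|y\|^2\qquad(h\downarrow0).$$
So the vectors $(P^i_h\otimes1)y\in\cE^i_h\otimes\cE^j_{t-h}$ converge to $y$.

In a word $x_1\otimes\dots\otimes x_n\in\cS_t$, replace each $x_k$, $k\ge2$, by $(P^{i_{k-1}}_{h_k}\otimes1)x_k$ with $h_k$ small. The result is close to the given word. It lies in a space $\cE^{i_1}_{s_1}\otimes\dots\otimes\cE^{i_n}_{s_n}$ whose division points are the old ones moved to the right by the $h_k$. We can choose these points to be rational multiples of $t$. Let $(f^i_m)_m$ be Borel sections of $\cE^i$ forming an orthonormal basis in each fibre. It follows that the countably many sections
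\begin{equation}\label{sections}
t\mapsto f^{i_1}_{m_1}(q_1t)\otimes\dots\otimes f^{i_n}_{m_n}(q_nt),\qquad q_k\in\mathbb Q,\quad q_k>0,\quad\sum_kq_k=1,
\end{equation}
are total in every $\cS_t$.

Next consider two words $x_1\otimes\dots\otimes x_n$ and $y_1\otimes\dots\otimes y_m$ of equal total length. Suppose that each letter is a Borel function of a parameter, with values in a fixed member of the family. We claim that the inner product of the two words is a Borel function of the parameter.

We use induction on $n+m$. Say $x_1\in\cE^i$ and $y_1\in\cE^j$. On the Borel set where these letters have equal length, the inner product is $\langle x_1,D^{ij}y_1\rangle$ times the inner product of the remaining words, taken as $1$ if they are empty. On the set where $x_1$ is shorter, it equals
$$\langle x_2\otimes\dots\otimes x_n,\;z\otimes y_2\otimes\dots\otimes y_m\rangle,\qquad z=(\langle D^{ji}x_1|\otimes1)y_1\in\cE^j.$$
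The letter $z$ is Borel, because its coordinates $\langle D^{ji}x_1\otimes f^j_l,y_1\rangle$ are Borel. The third case is symmetric. This proves the claim.

By the claim, the sections \eqref{sections} have Borel inner products, so they make $\cS$ a measurable field. The claim also shows that the inclusions are Borel, and that $\langle f(s)\otimes g(t),h(s+t)\rangle$ is Borel in $(s,t)$ for any three of these sections. So the multiplication is Borel, and (c) holds. In any structure as in (c) the sections \eqref{sections} are Borel, which gives uniqueness. \qed

\medskip
When the $\cE^i$ are spatial, fix identifications $(\cE^i)^I=\Gamma(K_i)$, with exponential units $\varepsilon^i(\xi)$. Put $\widehat K_i=\C\oplus K_i$. Let $X$ be the space of finitely supported families $v=(v_i)$, with $v_i=(c_i,\xi_i)\in\widehat K_i$ and $\sum_ic_i=0$. The rank of a positive semidefinite form is the dimension of the Hilbert space that it defines. We can now state the main theorem.

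\begin{thm}\label{main}
Let $\cS$ be the amalgamated product of a finite or countable family of Arveson systems $\cE^i$ via $[D^{ij}]$.
\begin{enumerate}
\item If some $D^{ij}$ is zero, then $\cS$ is not separable. Otherwise $\cS$ is an Arveson system.
\end{enumerate}
Suppose from now on that no $D^{ij}$ is zero.
\begin{enumerate}
\setcounter{enumi}{1}
\item Either all of the systems $\cE^i$ and $\cS$ are spatial, or none of them is. Moreover $\cS^I=\bigvee_i(\cE^i)^I$.
\item In the spatial case there are unique sesquilinear forms $m_{ij}$ on $\widehat K_i\times\widehat K_j$ with
$$\langle\varepsilon^i_t(\xi),D^{ij}_t\varepsilon^j_t(\eta)\rangle=\exp\big(t\,m_{ij}((1,\xi),(1,\eta))\big)\qquad(t>0).$$
The form $M(v,v')=\sum_{i,j}m_{ij}(v_i,v'_j)$ on $X$ is positive semidefinite, and
$$\ind\cS=\rk M.$$
\item Let $G\supset S$ be an inclusion system with $\dim(G_t\ominus S_t)\le N<\infty$ for arbitrarily small $t$. Suppose that it generates an Arveson system $\cG$ in which the inclusions of the $\cE^i$ are Borel. In the non-spatial case $\cG=\cS$. In the spatial case there is an integer $k$, $0\le k\le N$, with
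$$\cG\cong\cS\otimes\Gamma(\C^k),\qquad\ind\cG=\rk M+k,$$
and every such $k$ occurs for some $G$.
\end{enumerate}
\end{thm}

Proof: Part (1) is Proposition \ref{arv}.

The first statement of (2) follows from Lemma \ref{sub}. By the same lemma, the projection $Q_t$ onto $\cS^I_t$ maps $\cE^i_t$ onto $(\cE^i)^I_t$. Since $Q$ is a morphism, it maps every word to a word with letters in the systems $(\cE^i)^I$. Words are total, so $\cS^I\subset\bigvee_i(\cE^i)^I$. The reverse inclusion is clear.

For (3), fix $i_0\in\Lambda$ and use (B) to identify $\cS^I$ with $\Gamma(K)$, with $\varepsilon^{i_0}(0)$ as the vacuum. Then $\varepsilon^i_t(\xi)=e^{t\lambda_i(\xi)}\varepsilon_t(\mu_i(\xi))$ for certain maps $\lambda_i:K_i\to\C$ and $\mu_i:K_i\to K$. Comparing inner products within $\cE^i$ gives
$$\overline{\lambda_i(\xi)}+\lambda_i(\eta)+\langle\mu_i(\xi),\mu_i(\eta)\rangle=\langle\xi,\eta\rangle.$$
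Taking differences in both variables, we see that $\mu_i-\mu_i(0)$ preserves inner products, and so is linear. Putting $\xi=0$ then shows that $\lambda_i$ is affine. Hence there are linear maps $\hat\lambda_i$ and $\hat\mu_i$ on $\widehat K_i$ whose values at $(1,\xi)$ are $\lambda_i(\xi)$ and $\mu_i(\xi)$. For $v_i=(c_i,\xi_i)$ and $v'_j=(c'_j,\xi'_j)$ define
$$m_{ij}(v_i,v'_j)=\overline{\hat\lambda_i(v_i)}\,c'_j+\overline{c_i}\,\hat\lambda_j(v'_j)+\langle\hat\mu_i(v_i),\hat\mu_j(v'_j)\rangle.$$
These forms satisfy the required identity. They are unique because the vectors $(1,\xi)$ span $\widehat K_i$.

On $X$ the first two terms sum to zero. So $M(v,v')=\langle\hat\mu(v),\hat\mu(v')\rangle$, where $\hat\mu(v)=\sum_i\hat\mu_i(v_i)$. Since $\mu_{i_0}(0)=0$, the space $\hat\mu(X)$ contains every $\mu_i(\xi)$. By (2), the units $\varepsilon^i(\xi)$ generate $\cS^I$. So $\hat\mu(X)$ is dense in $K$ by (B), and $\rk M=\dim K=\ind\cS$.

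For (4), apply Theorem \ref{codim} with $E=S$. The measurable structure induced on $\cS$ is the one of Proposition \ref{arv}, and the index is additive under tensor products. To realize a given $k$, take a normalized unit $u$ of $\cE^{i_0}$. Inside $\cS\otimes\Gamma(\C^k)$, let $G_t$ be spanned by $S_t\otimes\varepsilon_t(0)$ and the vectors $u_t\otimes\xi\chi_{[0,t]}$, $\xi\in\C^k$. This is an inclusion system containing $S$ with codimension $k$. As in Example \ref{sharp}, it generates $\cS\otimes\Gamma(\C^k)$. \qed

\medskip
For two systems, write
$$m_{12}((1,\xi),(1,\eta))=q+\langle\xi,a\rangle+\langle b,\eta\rangle+\langle\xi,A\eta\rangle.$$
Parametrizing $X$ by $v_1=(c,\xi)$ and $v_2=(-c,\eta)$, we find
$$\ind(\cE^1\otimes_D\cE^2)=\rk\begin{pmatrix}-q-\bar q&-\langle a|&\langle b|\\-|a\rangle&1&A\\|b\rangle&A^*&1\end{pmatrix}.$$
If $D_t=|u_t\rangle\langle v_t|$, take the normalizations of $u$ and $v$ as the two vacuum units. Then $a$, $b$ and $A$ vanish, $q$ is real, and $e^{tq}=\|u_t\|\,\|v_t\|$. So the index is $\ind\cE^1+\ind\cE^2$ when $q=0$, and is larger by one when $q<0$. This is the formula of \cite[Theorem 24]{BM}.

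\end{document}
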